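\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{A microscopic treatment of the Prigogine-Defay ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Prigogine-Defay ratio $\Pi$ of most glass formers exceeds one, because part of the structural density fluctuations is uncorrelated with the enthalpy. So far, this part has been taken from experiment or simulation. Here it is calculated from the pair potential in the limit of infinite dimension, in closed form and at every state point with stable glass states. $\Pi$ is strictly larger than one, inverse power laws and purely hard potentials being the only exceptions. For smooth potentials at high density, the constant-volume ratio tends to $1/R^2$, where $R$ is the virial-energy correlation coefficient. For steep potentials this relation fails. There $\Pi-1$ vanishes with the fourth power of the width of the potential, whatever its shape, while $R$ in general stays below one. An exact inequality carries the fourth power over to three dimensions, under a boundedness condition on the cavity function.
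\end{abstract}

\maketitle

The heat capacity, the thermal expansion and the compressibility of a liquid all drop at its glass transition. The three jumps combine to the Prigogine-Defay ratio
\begin{equation}
\Pi=\frac{\Delta c_p\,\Delta\kappa}{T(\Delta\alpha)^2},
\end{equation}
with $\Delta c_p$ taken per unit volume. A second order phase transition has $\Pi=1$. Glass formers show values from about one to more than twenty \cite{gundermann,loidl}.

The inequality $\Pi\ge1$ has a classical explanation: $1/\Pi$ is the squared correlation coefficient of the slow enthalpy and volume fluctuations \cite{davies,jackle}. Buchenau \cite{buchenau} accordingly wrote
\begin{equation}\label{split}
\Delta\kappa=\frac{T(\Delta\alpha)^2}{\Delta c_p}+\Delta\kappa_0
\end{equation}
and ascribed $\Delta\kappa_0$ to volume differences between inherent states of equal energy. He expected these differences to be always present, and left open why they are so small in close packing. In his treatment $\Delta\kappa_0$ is a free parameter. The ratio has also been studied in simulations \cite{pedersen,shirai} and correlated with the fragility \cite{loidl}, but there seems to be no formula for it in terms of the interatomic potential.

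The aim of the present paper is to derive such a formula. This is possible in infinite dimension, where the free energy of a glass state is known \cite{book}. One needs neither a gaussian landscape nor a common Gr\"uneisen expansion of all states. The result, eq. (\ref{main}), determines $\Delta\kappa_0$ and decides when it vanishes. It also yields a reason for the small values in close packing, which can be formulated in any dimension.

Consider $N$ particles of number density $\rho$ in $d$ dimensions, with a pair potential $v$, and set $k_B=1$. Distances are measured by $y=d\ln(r/\ell)$, with a reference diameter $\ell$. Let
\begin{equation}
f(y)=v/T,\qquad E(y)=e^{-f(y)}.
\end{equation}
An inverse power law is an exponential in $y$, and the virial is the pair sum of $-dv/dy$. To reach zero pressure, one may add a cohesive energy which depends on the density alone. It shifts the pressure and the bulk modulus of liquid and glass by equal amounts and changes nothing else.

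The partition function is a sum $Z=\sum_kZ_k$ over glass states. Let $n_k(y)E(y)dy$ be the mean number of pairs per particle in the interval $dy$ in state $k$. Up to a geometrical factor, $n_k$ is the cavity function of that state. Its potential energy and its virial are $NTX_1$ and $NTX_2$, with
\begin{equation}\label{X}
X_1=\int fE\,n_k\,dy,\qquad X_2=\int E'n_k\,dy .
\end{equation}
Apart from ideal gas terms, which are the same in both phases, a change of temperature and density amounts to replacing $E$ by
\begin{equation}
\tilde E(y)=\exp[-(1+\theta_1)f(y-\theta_2)].
\end{equation}
Here $\theta_1$ is the relative change of $1/T$ and $\theta_2$ the change of $\ln\rho$. With $\partial_i=\partial/\partial\theta_i$ one has $\partial_i\ln Z_k=-NX_i$ at $\theta=0$, and therefore
\begin{align}
C_{ij}&\equiv N\,{\rm Cov}(X_i,X_j)\nonumber\\
&=\frac1N\Big[\partial_i\partial_j\ln Z-\sum_k\frac{Z_k}{Z}\,\partial_i\partial_j\ln Z_k\Big],\label{C}
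\end{align}
where the covariance is taken over the states. The first term is the response of the liquid, the second that of the glass formed at the same state point. All ratios below refer to this linear response \cite{ellegaard}.

Let $\gamma=(\partial p/\partial T)_V$, and let $K>0$ be the isothermal bulk modulus. With the indices $l$ and $g$ for liquid and glass, eq. (\ref{C}) gives
\begin{align}
\Delta c_V&=\rho C_{11},\qquad \Delta\gamma=\gamma_l-\gamma_g=\rho C_{12},\nonumber\\
\Delta K&=K_g-K_l=\rho TC_{22}.\label{jumps}
\end{align}
The constant-volume ratio is $\Pi_V=C_{11}C_{22}/C_{12}^2$. Inserting $\kappa=1/K$, $\alpha=\gamma/K$ and $c_p=c_V+T\gamma^2/K$ for both phases, one finds
\begin{align}
\Delta c_p\Delta\kappa-T(\Delta\alpha)^2&=\frac{\Delta c_V\Delta K-T(\Delta\gamma)^2}{K_lK_g},\\
\Delta\alpha&=\frac{\gamma_l\Delta K+K_l\Delta\gamma}{K_lK_g},
\end{align}
so that
\begin{align}
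\Pi-1&=\frac{K_lK_g\det C}{(T\gamma_lC_{22}+K_lC_{12})^2},\label{Pi}\\
\Delta\kappa_0&=\frac{\rho^2T\det C}{K_lK_g\Delta c_p}.\label{k0}
\end{align}
Up to this point, everything is standard fluctuation theory \cite{jackle,ellegaard,gundermann}, valid in any dimension. The task is to calculate the matrix $C$.

To do so, take $d\to\infty$ at fixed $\hat\varphi=\rho V_d\ell^d/d$, where $V_d$ is the volume of the unit ball. Assume that $f$ is bounded below, that it tends to infinity for $y\to-\infty$, and that it decays at least as $e^{-\nu y}$ with some $\nu>1$ for large $y$. Steps and hard cores are allowed. The liquid then has $\ln Z/N=(d/2)S_l$ with \cite{book}
\begin{equation}\label{Sl}
S_l=\hat\varphi\int e^y(\tilde E-1)\,dy,
\end{equation}
which supplies $K_l$ and $\gamma_l$. For the glass, define
\begin{equation}\label{q}
q_t(h)=\int\frac{dy}{\sqrt{2\pi t}}\,E(y)\,e^{-(y-h-t/2)^2/2t},
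\end{equation}
and let $\tilde q_t$ be the same integral with $\tilde E$. The equilibrium average of $\ln Z_k/N$, followed from $\theta=0$ to $\theta$, is $(d/2)S$ plus a constant, where
\begin{equation}\label{S}
S=\frac AB+\ln B+\hat\varphi\int e^hq_A(h)\ln\tilde q_B(h)\,dh
\end{equation}
is taken at its stationary point in $A$ and $B$. This is the Franz-Parisi free energy \cite{franz} of Rainone {\it et al.} \cite{rainone}. The form for a general potential is eqs. (7)--(9) of Scalliet {\it et al.} \cite{scalliet}, with $B=\Delta$ and $A=2\Delta_r-\Delta$ in their notation. It is a result of replica theory, and it is taken as the input here. In those papers its stationarity equations were solved numerically. It turns out that the linear response can be obtained analytically.

At $\theta=0$ the stationary point has $A=B=t$, the scaled mean square displacement in the cage. Write $q=q_t$ and
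\begin{equation}
\langle g\rangle=\hat\varphi\int e^hq\,g\,dh,\quad u=\frac{q'}{q},\quad s=\partial_t\ln q,
\end{equation}
with primes for derivatives with respect to $h$. From eq. (\ref{q}), $\partial_tq=(q''+q')/2$, so $2s=u'+u^2+u$. Partial integration gives
\begin{equation}\label{ibp}
\langle g'\rangle=-\langle(1+u)g\rangle ,
\end{equation}
and applying this to $ug$ in place of $g$,
\begin{equation}\label{rule}
\langle sg\rangle=-\tfrac12\langle ug'\rangle .
\end{equation}
There are no boundary terms in the cases needed below. For $h\to\infty$, $q-1$ and its derivatives decay as $e^{-\nu h}$, and for $h\to-\infty$ the functions which multiply $e^hq$ grow at most as powers of $|\ln q|$.

With $g=1$ and $g=\ln q$, eq. (\ref{rule}) shows that on the whole line $A=B=t$
\begin{equation}\label{first}
S_B=0,\qquad S_A=\frac1t-\frac12\langle u^2\rangle ,
\end{equation}
where indices denote partial derivatives. The cage size is thus fixed by
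\begin{equation}\label{cage}
\langle u^2\rangle=2/t .
\end{equation}
The glass state is stable if the replicon eigenvalue \cite{scalliet}
\begin{equation}\label{lambda}
\lambda=\frac1{t^2}-\frac12\langle u'^2\rangle
\end{equation}
is positive. Solutions with $\lambda>0$ exist beyond the dynamical transition, and only these are considered.

The variable $h$ can be pictured as the distance of two cage centers. At given $h$, the actual distance $y$ is distributed according to the normalized integrand of eq. (\ref{q}). Averages with this distribution will be called cage averages, and their variances and covariances are denoted by var and cov. The two functions
\begin{equation}\label{a}
a_i(h)=-\partial_i\ln\tilde q_t(h)\big|_{\theta=0}
\end{equation}
are the gaussian transforms of $fE$ and $E'$, divided by $q$. So $a_1$ is the cage average of the reduced pair energy $f$, and $a_2=u$ is that of the reduced pair force $-f'$.

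The second derivatives of $S$ follow from one identity. Since the gaussian of eq. (\ref{q}) preserves the measure $e^hdh$,
\begin{equation}\label{norm}
\hat\varphi\int e^h(\tilde q_B-1)\,dh=S_l
\end{equation}
for every $B$ and $\theta$. Differentiate this twice with respect to any two of the variables $\theta_1,\theta_2,B$. The left side gives the average of the second derivative of $\ln\tilde q_B$ plus the average of the product of its first derivatives. With
\begin{equation}\label{bL}
b_i=\langle sa_i\rangle,\qquad L=\frac1{t^2}-\langle s^2\rangle ,
\end{equation}
one obtains
\begin{equation}
S_{ij}=\partial_i\partial_jS_l-\langle a_ia_j\rangle,\quad S_{iB}=b_i,\quad S_{BB}=L .
\end{equation}
Direct differentiation of eq. (\ref{S}) gives $S_{iA}=-b_i$ and $S_{AB}=-L$.

For the remaining derivative $S_{AA}$ one needs
\begin{align}
4\langle s^2\rangle&=-2\langle us'\rangle=-\langle uu''+2u^2u'+uu'\rangle\nonumber\\
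&=\langle u'^2\rangle-\langle u^2u'\rangle ,\label{s2}
\end{align}
where the first step is eq. (\ref{rule}) and the last one is eq. (\ref{ibp}) with $g=uu'$. Since $\partial_tu=s'$,
\begin{align}
\partial_t\langle u^2\rangle&=\langle su^2\rangle+2\langle us'\rangle\nonumber\\
&=-\langle u^2u'\rangle-4\langle s^2\rangle=-\langle u'^2\rangle .\label{fisher}
\end{align}
This is a version of the familiar decay of the Fisher information under diffusion. Differentiating eq. (\ref{first}) along the line $A=B$ now yields $S_{AA}+S_{AB}=-\lambda$, that is $S_{AA}=L-\lambda$.

In terms of $\delta A$ and $x=\delta B-\delta A$, the second order change of $S$ is therefore
\begin{equation}
\frac12\sum_{ij}S_{ij}\theta_i\theta_j+x\sum_ib_i\theta_i+\frac L2x^2-\frac\lambda2(\delta A)^2 .
\end{equation}
It is stationary at $\delta A=0$ and $x=-\sum_ib_i\theta_i/L$, which replaces $S_{ij}$ by $S_{ij}-b_ib_j/L$.

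The sign of $L$ is not evident from its definition. But two derivatives of eq. (\ref{q}) give $u'=-1/t+{\rm var}(y)/t^2$. Together with eqs. (\ref{cage}), (\ref{lambda}) and (\ref{s2}), this implies
\begin{equation}\label{L}
4L=2\lambda+J,\qquad J=\frac{\langle u^2\,{\rm var}(y)\rangle}{t^2}>0 .
\end{equation}
So $L$ is positive in every stable glass, and stays positive at the dynamical transition, where $\lambda$ vanishes. Subtracting the glass from the liquid and using $b_i=-\langle ua_i'\rangle/2$, one arrives at the central result
\begin{equation}\label{main}
C_{ij}=\frac d2\left[\langle a_ia_j\rangle+\frac{\langle ua_i'\rangle\langle ua_j'\rangle}{2\lambda+J}\right].
\end{equation}
The first term is the variance which independently distributed cage distances would produce. The second one comes from the response of the cage size. Once $t$ is known from eq. (\ref{cage}), eqs. (\ref{jumps}), (\ref{Pi}), (\ref{k0}) and (\ref{main}) give all jumps, $\Pi$ and $\Delta\kappa_0$ as integrals over the pair potential, without any adjustable parameter.

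One can now decide whether $\Delta\kappa_0$ is always present. Both terms of eq. (\ref{main}) are positive semidefinite matrices, so
\begin{equation}\label{lower}
\det C\ge\frac{d^2}{4}\left[\langle a_1^2\rangle\langle a_2^2\rangle-\langle a_1a_2\rangle^2\right].
\end{equation}
The right side is positive unless $c_1a_1+c_2a_2=0$ for some nonzero pair of constants. In that case the gaussian transform of $c_1fE+c_2E'$ vanishes. A gaussian has no zeros in Fourier space, so $c_1fE+c_2E'$ itself must vanish as a distribution.

If $c_2=0$, then $f$ takes only the values zero and infinity, and the potential is purely hard. Otherwise $E'=\nu fE$ with a constant $\nu$. The right side is bounded, so $E$ is continuous, and $f'=-\nu f$ on every interval on which $E>0$. An exponential cannot diverge at finite $y$, so this interval is the whole axis and $v\propto r^{-\nu d}$. In both cases $a_1$ and $a_2$ are indeed linearly dependent and $\det C=0$, as one expects from scale invariance \cite{bailey}.

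Thus {\it every pair potential other than an inverse power law or a purely hard one has $\Delta\kappa_0>0$ and $\Pi>1$, at every state point with stable glass states}. (If $\Delta\alpha$ happens to vanish, $\Pi$ is infinite.) In infinite dimension, this establishes the expectation of Ref. \cite{buchenau} and lists its exceptions.

Eq. (\ref{main}) also fixes the ratio of bulk to shear relaxation. The shear modulus of the glass is $G=d\rho T/t$ \cite{yoshino,book}. With $a_2=u$ and eq. (\ref{cage}),
\begin{equation}\label{KG}
\frac{\Delta K}{G}=1+\frac{t\,\langle uu'\rangle^2}{2(2\lambda+J)}\ge1 .
\end{equation}
The structural relaxation therefore lowers the bulk modulus by at least as much as the shear modulus, even if $\Pi=1$. What vanishes at $\Pi=1$ is only the part which is uncorrelated with the energy, $\rho T\det C/C_{11}=(1-1/\Pi_V)\Delta K$. This is the constant-volume counterpart of the coupling discussed in Ref. \cite{buchenau}, and it is at least $(1-1/\Pi_V)G$.

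Numerical work usually characterizes a liquid by the correlation coefficient $R$ of the total virial and energy fluctuations, vibrations included \cite{bailey}. Gundermann {\it et al.} \cite{gundermann} connected it to experiment through the approximation $\Pi_V\approx1/R^2$. For a smooth potential in infinite dimension, the total covariance is \cite{maimbourg}
\begin{equation}\label{tot}
C^{\rm tot}_{ij}=\frac d2\hat\varphi\int e^yE\,\psi_i\psi_j\,dy
\end{equation}
with $\psi_1=f$ and $\psi_2=-f'$, and $R^2=(C^{\rm tot}_{12})^2/C^{\rm tot}_{11}C^{\rm tot}_{22}$.

To compare the two matrices, let $\psi$ be a linear combination of $\psi_1$ and $\psi_2$, with the cage average $a$. Its total variance is $(d/2)[\langle a^2\rangle+\langle{\rm var}(\psi)\rangle]$. Eq. (\ref{q}) gives $a'={\rm cov}(\psi,y)/t$. The Schwarz inequality, applied first in the cage and then to the average over $h$, yields
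\begin{equation}
\langle ua'\rangle^2\le J\,\langle{\rm var}(\psi)\rangle .
\end{equation}
Hence $C\le C^{\rm tot}$ as matrices, as it has to be physically, and eq. (\ref{lower}) is complemented by
\begin{equation}
\det C\le(1-R^2)\,C^{\rm tot}_{11}C^{\rm tot}_{22}.
\end{equation}

Now take a sum of inverse powers, for instance the generalized Lennard-Jones potential $r^{-4d}-r^{-2d}$, and let $\hat\varphi$ grow at fixed temperature. According to eq. (\ref{cage}), the cage shrinks as $t\propto1/\hat\varphi$. Shifting the integration variable in eq. (\ref{q}) shows that $a'$ is the cage average of $\psi'$ minus ${\rm cov}(\psi,f')$. So $\langle ua_i'\rangle$, $\langle u'^2\rangle$ and $\langle u^2u'\rangle$ are bounded by $\hat\varphi$ times fixed moments of the potential, and $4L=4/t^2+O(1/t)$. The second term in the bracket of eq. (\ref{main}) is then of order one. So is $\langle{\rm var}(\psi)\rangle\simeq t\langle\psi'^2\rangle$, while the first term grows as $\hat\varphi$. Using $\gamma_l=\rho C^{\rm tot}_{12}$, valid to leading order in $d$, one finds
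\begin{equation}\label{soft}
\Pi_V\to\frac1{R^2},\qquad \Pi-1\simeq\Big(\frac1{R^2}-1\Big)\frac{K_l}{K_g}.
\end{equation}
Here the approximation of Ref. \cite{gundermann} becomes exact.

This limit also provides a check. For $\psi=f$ one has $\langle{\rm var}(f)\rangle\to t\langle u^2\rangle=2$ and $\langle ua_1'\rangle^2/4L\to1$. The potential part of the heat capacity of the glass, $\rho(C^{\rm tot}_{11}-C_{11})$, thus tends to $\rho d/2$. This is the Dulong-Petit value; without the second term of eq. (\ref{main}) one would get twice as much.

It remains to understand why $\Pi$ is so close to one in close packing. The existing argument \cite{bailey} relies on the shape of the Lennard-Jones potential, which resembles an inverse power law plus a linear term. Eq. (\ref{main}) suggests a reason which does not depend on the shape. The potential enters only after a gaussian smearing over the cage, and two functions which are narrow on this scale are nearly proportional after smearing.

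Consider therefore a steep potential $f(y)=f_0(y/\delta)$ of small width $\delta$. The shape $f_0(x)$ is arbitrary, except that it should decay at least exponentially outside and grow at least as $x^2$ in the core. As in the perturbation theory of liquids \cite{barker,awc}, choose $\ell$ to be the Barker-Henderson diameter, for which $\int(E-\Theta)dy=0$ with the unit step $\Theta(y)$. The moments
\begin{equation}
m_0=\int fE\,dy,\qquad m_1=\int y\,fE\,dy
\end{equation}
are of order $\delta$ and $\delta^2$, respectively.

Let $q_0$ be the function (\ref{q}) for hard spheres. In powers of $y$, the gaussian in eq. (\ref{q}) equals $q_0'-yq_0''+O(y^2)$. Thus $q=q_0+O(\delta^2)$, likewise for its derivatives, and
\begin{equation}
a_1-m_0a_2=-m_1\frac{q_0''}{q_0}+O(\delta^3).
\end{equation}
The conditions on $f_0$ keep the remainders integrable under the averages. Hold $\hat\varphi$ fixed at a value where the hard sphere glass is stable. By eq. (\ref{fisher}), the derivative of $t\langle u^2\rangle$ at the solution of eq. (\ref{cage}) is $2t\lambda>0$, so $t$ tends to its hard sphere value.

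The determinant of $C$ does not change if one adds a multiple of $a_2=u$ to $a_1$. Since $q''/q=2s-u$, one may replace $a_1$ by $-2m_1s$. By eq. (\ref{bL}), the bracket of eq. (\ref{main}) equals $\langle s^2\rangle/t^2L$ for the pair $(s,s)$, $\langle us\rangle/t^2L$ for $(u,s)$ and $\langle u^2\rangle+\langle us\rangle^2/L$ for $(u,u)$. Therefore
\begin{align}
\det C&=d^2m_1^2H+O(\delta^5),\\
H&=\frac{\langle u^2\rangle\langle s^2\rangle-\langle us\rangle^2}{t^2L},
\end{align}
where $H$ is evaluated for hard spheres. It is positive, because $q_0''/q_0'$ is not constant. Furthermore $C_{12}=m_0C_{22}+O(\delta^2)$ and $\gamma_l\to\rho d\hat\varphi/2$. At finite positive $K_l$, eq. (\ref{Pi}) becomes
\begin{equation}\label{steep}
\Pi-1=\frac{4HK_lK_g}{(\hat\varphi\,\Delta K)^2}\,m_1^2+O(\delta^5).
\end{equation}
{\it The excess over one vanishes with the fourth power of the width, and the shape of the potential enters only through the single number $m_1$.} The cohesive pressure merely changes the prefactor. For $m_0\ne0$, the constant-volume excess $\Pi_V-1$ is of order $\delta^2$.

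The correlation coefficient behaves quite differently. Since $\int fE'dy=1$, eq. (\ref{tot}) gives for a smooth shape
\begin{equation}
\frac1{R^2}\to\int f_0^2e^{-f_0}dx\int f_0'^2e^{-f_0}dx ,
\end{equation}
independent of $\delta$, and larger than one unless $f_0$ is an exponential. A ratio close to one therefore does not imply $R$ close to one. The missing correlation is carried by the vibrations.

Harmonic spheres, with $v=\epsilon y^2/2$ for overlaps $y<0$, are a simple example. Here $\delta^2=2T/\epsilon$, and the Barker-Henderson diameter lies $\sqrt\pi\delta/2$ inside the cutoff. One finds $m_1=-(1-\pi/4)T/\epsilon$, so $\Pi-1$ goes to zero as $T^2$ and $\Pi_V-1$ as $T$. But $1/R^2$ tends to $3\pi/8$, the value known from the Weeks-Chandler-Andersen liquid at low temperature \cite{attia}.

Bonding works in the opposite direction. For a hard core with a square well of width $\delta$ and depth $bT$, the Barker-Henderson diameter lies $(e^b-1)\delta$ inside the core, and
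\begin{equation}
m_1=-b\,e^b\left(e^b-\tfrac12\right)\delta^2 .
\end{equation}
Deepening the well from $T$ to $2T$ multiplies the leading term of eq. (\ref{steep}) by nearly three hundred. This goes in the direction of the measured difference between van der Waals liquids and associated ones \cite{gundermann}, though an isotropic well is no model of a directional bond.

The fourth power is not tied to infinite dimension. The function
\begin{equation}
Q(y)=\int_{-\infty}^yfE\,dy'-m_0E(y)
\end{equation}
vanishes at both ends of the axis, so a partial integration in eq. (\ref{X}) gives $X_1-m_0X_2=-\int Q\,n_k'\,dy$. Let $\sigma^2(y)=N\,{\rm Var}\,n_k'(y)$ measure the state-to-state fluctuation of the slope of the cavity function. A covariance determinant is at most the product of the two variances, and the standard deviation of an integral is at most the integral of the standard deviations. Consequently, in any dimension,
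\begin{equation}\label{anyd}
\det C\le C_{22}\left(\int|Q(y)|\,\sigma(y)\,dy\right)^2 .
\end{equation}
For a steep potential, $\int|Q|dy$ is exactly proportional to $\delta^2$.

Suppose that the hard sphere limit has finite bulk moduli with a nonzero jump, and that the $|Q|$-weighted average of $\sigma$ stays bounded as $\delta\to0$. Then $C_{12}\to0$, and eqs. (\ref{Pi}) and (\ref{anyd}) give $\Pi-1=O(\delta^4)$ in three dimensions as well. The boundedness of $\sigma$ is the state-resolved form of the smoothness of the cavity function on which liquid perturbation theory rests \cite{awc}. It has not been proved here for $d=3$, but it can be tested in a simulation. To the extent that a close packed liquid at zero pressure consists of steep cores in a uniform cohesive background, its small $\Delta\kappa_0$ follows from this mechanism.

To conclude, the jumps at the glass transition and their Prigogine-Defay ratio have been calculated from the pair potential, within the replica solution in infinite dimension. The compressibility at constant structural energy, until now a parameter, is given by eqs. (\ref{k0}) and (\ref{main}). It is strictly positive except for inverse power laws and purely hard potentials. Its size is governed by the width of the potential relative to the cage. For a wide potential, the ratio is set by the virial-energy correlation. For a narrow one, it approaches one with the fourth power of the width, for any shape. In three dimensions, eq. (\ref{anyd}) is exact and the fourth power holds under the stated condition; a calculation of its coefficient there is still missing.

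\end{document}
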